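\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Contact Interactions in the 1d Bose Gas:\\ Sharp Rates and Uniformity in the Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare $N$ bosons on the line, interacting through an integrable pair potential of range $\eps$, with the limiting system with $\delta$-interactions. The norm of the resolvent difference has the same order for every $N$ as for $N=2$. For potentials with enough decay this order is generically $\eps$. It becomes $\eps^{3/2}$ after an adjustment of the coupling constant, and it is never smaller. For repulsive potentials we find the exact order uniformly in $N$, that is, on Fock space. For potentials of arbitrary sign, under a decay condition that is necessary in the repulsive case, convergence on Fock space is equivalent to stability.
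\end{abstract}

\section{Introduction}\label{sec1}

One-dimensional Bose gases with short-range forces are commonly modelled by the $\delta$-interaction of Lieb and Liniger \cite{LL}. Griesemer, Hofacker and Linden \cite{GHL} justified this for each fixed number of particles by proving norm resolvent convergence with a rate. In this paper we determine the exact order of the error, and we characterize when the convergence is uniform in the number of particles.

In the Hilbert space $\HH_N=\otimes_{\rm sym}^N L^2(\R)$, $N\ge2$, we consider
\begin{equation}\label{defH}
 H_\eps=-\Delta+g_\eps\sum_{i<j}V_\eps(x_j-x_i),\qquad H=-\Delta+\alpha\sum_{i<j}\delta(x_j-x_i),
\end{equation}
both defined by their quadratic forms. Here $V_\eps(r)=\eps^{-1}V(r/\eps)$, and our standing assumptions are that $V\in L^1(\R)$ is real, even and not zero, that $0<g_\eps\to g>0$, and that $\alpha=g\int V$. The sign convention is opposite to that of \cite{GHL}: $V\ge0$ is repulsive. We set
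\[
 D_N(\eps)=\|(H_\eps+\ii)^{-1}-(H+\ii)^{-1}\|_{\HH_N},\qquad D_\infty(\eps)=\sup_{N\ge2}D_N(\eps).
\]
Thus $D_\infty(\eps)$ is the norm of the resolvent difference on Fock space.

That $D_N(\eps)\to0$ is classical for $N=2$ \cite{AGHH}. It was proved in \cite{BCFT} for three particles and in \cite{GHL} for all $N$ and $V\in L^1\cap L^2$. The main theorem of \cite{GHL} also gives $D_N(\eps)=O(\eps^s)$ for $s\in(0,1)$, with a constant depending on $N$, provided that $\int|r|^{2s}|V|<\infty$ and $g_\eps-g=O(\eps^s)$.

Our first result needs no scaling. Let $\MM$ be the set of finite, real, even Borel measures on $\R$, with total variation norm $\|\mu\|$. For $\mu\in\MM$ let $H_\mu=-\Delta+\sum_{i<j}\mu(x_j-x_i)$, and define $D_N(\mu,\nu)$ and $D_\infty(\mu,\nu)$ as above, with $H_\mu,H_\nu$ in place of $H_\eps,H$. Put
\begin{equation}\label{defd}
 \omega_\mu(r)=-\frac14\int e^{-|r-t|}\mu(dt),\qquad
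 \dd(\mu,\nu)=\sup_\ph\Big|\int\ph\,e^{\omega_\mu+\omega_\nu}\,d(\mu-\nu)\Big|,
\end{equation}
where $\ph$ runs over the functions in the unit ball of $H^2(\R)$ whose support has diameter at most $4$.

\begin{theorem}\label{thm1}
For $N\ge2$ and $\mu,\nu\in\MM$ with $\|\mu\|,\|\nu\|\le M$,
\[
 c_M\,\dd(\mu,\nu)\le D_N(\mu,\nu)\le C_{N,M}\,\dd(\mu,\nu).
\]
In particular, $D_N(\mu,\nu)$ and $D_2(\mu,\nu)$ are of the same order.
\end{theorem}

If $\int|r||V|<\infty$, we define the effective coupling constant
\[
 \alpha_\eps=g_\eps\int V+\frac{\eps g_\eps^2}{4}\,I_V,\qquad I_V=\iint|r-t|\,V(r)V(t)\,dr\,dt .
\]

\begin{corollary}\label{cor}
Fix $N\ge2$. Then $D_N(\eps)\to0$, and the following holds as $\eps\to0$.
\begin{enumerate}[label=(\alph*)]
\item $D_N(\eps)\ge c\,\eps^{3/2}$, whatever the choice of $g_\eps\to g$.
\item If $\int|r|^s|V|<\infty$ with $s\in(0,1]$, then $D_N(\eps)=O(|g_\eps-g|+\eps^s)$.
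\item If $\int|r|^s|V|<\infty$ with $s\in[1,3/2]$, then $D_N(\eps)=O(|\alpha_\eps-\alpha|+\eps^s)$. For $s=3/2$,
\[
 D_N(\eps)\asymp|\alpha_\eps-\alpha|+\eps^{3/2}.
\]
\item If $\int|r||V|<\infty$, $I_V\ne0$ and $g_\eps=g$, then $D_N(\eps)\asymp\eps$.
\end{enumerate}
\end{corollary}

The next two theorems are uniform in $N$. They involve the decay condition
\begin{equation}\label{tail}
 \sup_{R\ge1}\,R\int_{|r|\ge R}|V(r)|\,dr<\infty .
\end{equation}

\begin{theorem}\label{thm2}
Let $V\ge0$. Then, as $\eps\to0$,
\[
 D_\infty(\eps)\asymp D_2(\eps)+\min\Big\{1,\ \eps\sup_{R\ge1/\eps}R\int_{|r|\ge R}V(r)\,dr\Big\}.
\]
In particular, $D_\infty(\eps)\to0$ if and only if \eqref{tail} holds, and parts (c) and (d) of Corollary~\ref{cor} remain true for $N=\infty$.
\end{theorem}

We call $V$ \emph{stable} if there is $\lambda>0$ such that $-\Delta+\lambda\sum_{i<j}V(x_j-x_i)\ge0$ for all $N$.

\begin{theorem}\label{thm3}
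If $V$ is not stable, then $D_\infty(\eps)\ge1$ for every $\eps>0$. If $V$ is stable and satisfies \eqref{tail}, then
\[
 D_\infty(\eps)=O\big(|g_\eps-g|+\eps|\log\eps|\big),
\]
and the logarithm can be dropped if $\int|r||V|<\infty$.
\end{theorem}

\noindent\emph{Remarks}
\begin{enumerate}
\item If $\int V\ne0$ and $\int|r|^{3/2}|V|<\infty$, the choice $g_\eps=g-\eps g^2I_V/(4\int V)$ gives the best possible rate $\eps^{3/2}$. The orders of the moments in (b) and (c) cannot be lowered: for $V(r)=(1+|r|)^{-1-s}$, a fixed test function supported in $[1,2]$ shows that $D_N(\eps)\ge c\eps^s$.
\item The point $\ii$ may be replaced by any $z$ with $-z$ at a fixed positive distance from both spectra, at the expense of the constants. Indeed,
\begin{equation}\label{changez}
 (H_\mu+z)^{-1}-(H_\nu+z)^{-1}=\frac{H_\mu+\ii}{H_\mu+z}\big[(H_\mu+\ii)^{-1}-(H_\nu+\ii)^{-1}\big]\frac{H_\nu+\ii}{H_\nu+z}.
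\end{equation}
We prove all upper bounds in $L^2(\R^N)$ and all lower bounds in $\HH_N$. So the results also hold for distinguishable particles of equal mass.
\item Two points are left open for potentials that change sign. The uniform rate $\eps$ of Theorem~\ref{thm3} is sharp in the situation of (d), but we do not prove that adjusting $g_\eps$ improves it to $\eps^{3/2}$. Also, the necessity of \eqref{tail} is shown only for $V\ge0$.
\end{enumerate}

In contrast to \cite{GHL}, we use neither a Krein formula nor Green's functions. A matrix element of the resolvent difference is the integral of a pair correlation function $F(r)$ against $\mu-\nu$. This function solves an ordinary differential equation whose only singular term is that of the two-body problem. The source term is controlled by mixed second derivatives of the wave functions, and for $\mu\ge0$ an exact identity bounds these independently of $N$. Potentials of both signs are handled by splitting the particles at random into groups of all densities.

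Several ingredients have predecessors. Removing singularities by an explicit exponential factor is standard for Coulomb systems \cite{FHHS}, and bounds on mixed derivatives in terms of $H^2$ are central in \cite{ESY}. The integration by parts in Lemma~\ref{lm:second} is modelled on the proof of $H^2$-regularity in convex domains \cite{Gr}. Lemma~\ref{lm:hardy} is a local exclusion bound in the spirit of Dyson's lemma \cite{LSSY} and of \cite{LPS}. Averaging over splittings into groups is an old device \cite{Le}. A fermionic version of our stability condition appears in \cite{GH2}.

As for related results, convergence for distinguishable particles is proved in \cite{Mo} and, in two dimensions, in \cite{GH1}; see also \cite{Ho}. For the two-body problem, rates for scattering data and eigenvalues in terms of $\int\min\{1,|r|\}|V_\eps|$ are given in \cite{CNS}. The constant $\alpha_\eps$ is the second-order approximation to the strength of the $\delta$-interaction with the same scattering length as $g_\eps V_\eps$. The scattering length is known to govern the ground state energy at low density \cite{ARS}, and it also fixes the coupling in the derivation of the Lieb--Liniger model from three dimensions \cite{SY}. We are not aware of earlier resolvent estimates for \eqref{defH} that are two-sided or uniform in $N$.

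Section~\ref{sec2} contains the differential equation. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} treat fixed $N$, repulsive potentials and stable potentials, respectively. The main results are proved in Section~\ref{sec6}. General facts on quadratic forms and ground state energies are collected in two appendices.

\medskip\noindent\emph{Notations.} The $L^2$-norm carries no index, and $\|u\|_\mu=\|(H_\mu+\ii)u\|$. We write $q(u)=q(u,u)$ for forms. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. A measure is called \emph{smooth} if it has a density in $C_0^\infty(\R)$. In that case $D(H_\mu)=H^2(\R^N)$, and $C_0^\infty(\R^N)$ is a core.

\section{Auxiliary functions}\label{sec2}

For $i\ne j$ let $\gamma_{ij}(r)u$ be the restriction of $u$ to the hyperplane $x_j=x_i+r$, viewed as a function of the $x_k$ with $k\ne j$. For $u\in L^2(\R^N)$ it is defined for almost every $r$, and
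\begin{equation}\label{fubini}
 \int_I\|\gamma_{ij}(r)u\|^2dr=\int\one_I(x_j-x_i)|u|^2dx .
\end{equation}
For $u\in H^1(\R^N)$ it is continuous in $r$, with weak derivative $\gamma_{ij}(r)\partial_ju$. For $u,v\in H^1(\R^N)$ we define
\begin{gather*}
 F_{u,v}(r)=\sum_{i\ne j}\langle\gamma_{ij}(r)u,\gamma_{ij}(r)v\rangle,\qquad A_u=F_{u,u}^{1/2},\\
 B_u(r)^2=\sum_{i\ne j}\big(\|\gamma_{ij}(r)\partial_iu\|^2+\|\gamma_{ij}(r)\partial_ju\|^2\big).
\end{gather*}
These functions are even, since exchanging $i$ and $j$ reverses $r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
 |F_{u,v}|\le A_uA_v,\qquad |F_{u,v}'|\le B_uA_v+A_uB_v,\qquad |A_u'|\le B_u .
\end{equation}
The operator $H_\mu$ is the one associated with the closed semibounded form
\[
 q_\mu(u,v)=\langle\nabla u,\nabla v\rangle+\frac12\int F_{u,v}\,d\mu
\]
on $H^1(\R^N)$, see Appendix~\ref{appA}. The second resolvent identity gives
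\begin{equation}\label{DN}
 2D_N(\mu,\nu)=\sup_{u,v}\frac{\big|\int F_{u,v}\,d(\mu-\nu)\big|}{\|u\|_\mu\|v\|_\nu},
\end{equation}
where $u\in D(H_\mu)$ and $v\in D(H_\nu)$ are symmetric. We also note that
\begin{equation}\label{omega}
 \omega_\mu''=\tfrac12\mu+\omega_\mu,\qquad |\omega_\mu|,\,|\omega_\mu'|\le\tfrac14\|\mu\| .
\end{equation}

Fix $\chi_0\in C_0^\infty([-2,2];[0,1])$, equal to $1$ on $[-1,1]$, such that the translates $\chi_k=\chi_0(\cdot-3k)$, $k\in\mathbb Z$, sum to $1$. Let $I_k=[3k-2,3k+2]$. If $\mu$ is smooth with density $U$ and $u\in C_0^\infty(\R^N)$, we set, for $i\ne j$,
\begin{gather*}
 S^\mu_{ij}u=\partial_i\partial_ju+\tfrac12U(x_j-x_i)u,\qquad
 \Sigma^\mu_u(r)^2=\sum_{i\ne j}\|\gamma_{ij}(r)S^\mu_{ij}u\|^2,\\
 n^\mu_k(u)=\|A_u\|_{L^2(I_k)}+\|B_u\|_{L^2(I_k)}+\|\Sigma^\mu_u\|_{L^2(I_k)} .
\end{gather*}
The following lemma reduces the $N$-body problem to the quantity $\dd$. Its constants do not depend on $N$.

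\begin{lemma}\label{lm:local}
Let $\mu,\nu\in\MM$ be smooth with $\|\mu\|,\|\nu\|\le M$, and let $u,v\in C_0^\infty(\R^N)$. Then
\begin{align}
 \sup_{I_k}\,(A_u+B_u)&\le C_M\,n_k^\mu(u),\label{sup}\\
 \Big|\int\chi_kF_{u,v}\,d(\mu-\nu)\Big|&\le C_M\,\dd(\mu,\nu)\,n^\mu_k(u)\,n^\nu_k(v).\label{local}
\end{align}
\end{lemma}

\begin{proof}
Let $U,W$ be the densities of $\mu,\nu$. The vector $b(r)=(\gamma_{ij}(r)\partial_iu)_{i\ne j}$ satisfies $B_u(r)^2=\|b(r)\|^2+\|b(-r)\|^2$, and the components of $b'(r)$ are $\gamma_{ij}(r)S^\mu_{ij}u-\frac12U(r)\gamma_{ij}(r)u$. Hence
\[
 |B_u'|\le\sqrt2\,\big(\Sigma^\mu_u+\tfrac12|U|A_u\big).
\]
From $|A_u'|\le B_u$ we obtain \eqref{sup} for $A_u$. The last inequality and $\int|U|\le M$ then give it for $B_u$.

The integral of $(\partial_i+\partial_j)h$ over $\{x_j=x_i+r\}$ vanishes for $h\in C_0^\infty$. Therefore $F=F_{u,v}$ satisfies
\[
 F''(r)=-\sum_{i\ne j}\int_{x_j=x_i+r}\partial_i\partial_j(\bar uv)=\tfrac12(U+W)(r)\,F(r)-G(r),
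\]
where
\[
 G(r)=\sum_{i\ne j}\int_{x_j=x_i+r}\Big(\overline{S^\mu_{ij}u}\,v+\bar u\,S^\nu_{ij}v+\partial_i\bar u\,\partial_jv+\partial_j\bar u\,\partial_iv\Big).
\]
We have $|G|\le\Sigma_u^\mu A_v+A_u\Sigma^\nu_v+B_uB_v$. By \eqref{basic} and \eqref{sup}, the $L^2(I_k)$-norms of $F$, $F'$ and $G$ are thus at most $C_Mn_k^\mu(u)n_k^\nu(v)$. With $\omega=\omega_\mu+\omega_\nu$, the potentials cancel by \eqref{omega} in
\[
 (e^{-\omega}F)''=e^{-\omega}\big(-G-2\omega'F'+(\omega'^2-\omega)F\big).
\]
So $\ph=\chi_ke^{-\omega}F$ obeys $\|\ph\|_{H^2}\le C_Mn_k^\mu(u)n_k^\nu(v)$, and \eqref{local} follows from \eqref{defd}.
\end{proof}

\section{The resolvent difference for fixed $N$}\label{sec3}

In this section $\mu,\nu\in\MM$ are smooth with $\|\mu\|,\|\nu\|\le M$, and $U$ is the density of $\mu$.

\begin{proposition}\label{pr:upper}
$D_N(\mu,\nu)\le C_{N,M}\,\dd(\mu,\nu)$.
\end{proposition}

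\begin{proof}
Let $u\in C_0^\infty(\R^N)$, $\Omega=\sum_{k<l}\omega_\mu(x_l-x_k)$ and $\tilde u=e^{-\Omega}u$. By \eqref{omega}, $\Omega$ and $\nabla\Omega$ are bounded by $C_{N,M}$, and for $i\ne j$,
\[
 \Delta\Omega=\sum_{k<l}U(x_l-x_k)+2\Omega,\qquad \partial_i\partial_j\Omega=-\tfrac12U(x_j-x_i)-\omega_\mu(x_j-x_i).
\]
Hence both $e^\Omega\Delta\tilde u+H_\mu u$ and $e^\Omega\partial_i\partial_j\tilde u-S^\mu_{ij}u$ are pointwise bounded by $C_{N,M}(|u|+|\nabla u|)$. Since $\|\partial_i\partial_j\tilde u\|\le\|\Delta\tilde u\|$ and, by \eqref{trace}, $\|u\|_{H^1}\le C_{N,M}\|u\|_\mu$, we obtain $\|S^\mu_{ij}u\|\le C_{N,M}\|u\|_\mu$. By \eqref{fubini} it follows that $\sum_kn^\mu_k(u)^2\le C_{N,M}\|u\|_\mu^2$. The same holds for $\nu$. Now sum \eqref{local} over $k$ and use \eqref{DN}.
\end{proof}

\begin{proposition}\label{pr:lower}
$D_N(\mu,\nu)\ge c_M\,\dd(\mu,\nu)$.
\end{proposition}

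\begin{proof}
Let $\ph$ be admissible in \eqref{defd}, and let $\ph_e$ be its even part, which gives the same integral. Choose an even $\zeta\in C_0^\infty(\R)$ with $\zeta=1$ on the support of $\ph_e$ and $\|\zeta\|_{H^2}\le C$. Put $a=e^{\omega_\mu}\zeta$ and $b=e^{\omega_\nu}\ph_e$. By \eqref{omega},
\[
 -2a''+Ua=-2e^{\omega_\mu}\big(\zeta''+2\omega_\mu'\zeta'+(\omega_\mu'^2+\omega_\mu)\zeta\big),
\]
which has norm at most $C_M$. The same is true for $b$ and $\nu$. Take $\xi\in C_0^\infty(\R)$ with $\|\xi\|=1$ and $\|\xi''\|\le1/N$, and let
\[
 u_0=a(x_2-x_1)\,\xi\big(\tfrac{x_1+x_2}2\big)\prod_{k\ge3}\xi(x_k-kL).
\]
Define $v_0$ in the same way from $b$. For large $L$ only the pair $(1,2)$ interacts on the supports of these functions. Hence $\|u_0\|_\mu,\|v_0\|_\nu\le C_M$ and
\[
 \frac12\int F_{u_0,v_0}\,d(\mu-\nu)=\int\ph\,e^{\omega_\mu+\omega_\nu}d(\mu-\nu).
\]
Both functions are symmetric in $x_1,x_2$, and for large $L$ the $N!/2$ distinct permutations of $\operatorname{supp}u_0\cup\operatorname{supp}v_0$ are disjoint. So symmetrization, with the factor $(N!/2)^{-1/2}$, changes none of these three quantities. The claim follows from \eqref{DN}.
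\end{proof}

\section{Repulsive potentials}\label{sec4}

In this section $\mu,\nu\in\MM$ are non-negative, with total mass at most $M$ and with mass at least $m>0$ in $(-1,1)$. Constants depend on $m$ and $M$ only. For a non-negative $\sigma\in\MM$ we write
\[
 \tau(\sigma)=\sup_{R\ge1}R\,\sigma(\{|r|\ge R\}).
\]

\subsection{Second derivatives}

\begin{lemma}\label{lm:second}
If $\mu$ is smooth and $u\in C_0^\infty(\R^N)$, then $\sum_{i\ne j}\|S^\mu_{ij}u\|^2\le\|H_\mu u\|^2$.
\end{lemma}

\begin{proof}
Let $U\ge0$ be the density of $\mu$, and let $P_{kl}$ be the orthogonal projection in $\R^N$ onto the span of $e_k-e_l$. Consider the matrix-valued functions
\[
 Q=\sum_{k<l}U(x_l-x_k)P_{kl},\qquad K=\tr Q-Q=\sum_{k<l}U(x_l-x_k)(1-P_{kl}),\qquad S=\nabla^2u-Qu,
\]
where $\nabla^2u$ is the Hessian. The off-diagonal entries of $S$ are the $S^\mu_{ij}u$, and $\tr S=-H_\mu u$. Both $Q$ and $K$ are non-negative. Moreover $K$ is divergence free, because the gradient of $U(x_l-x_k)$ is parallel to $e_k-e_l$. With $|\cdot|$ the Hilbert--Schmidt norm,
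\[
 |\tr S|^2-|S|^2=|\Delta u|^2-|\nabla^2u|^2-2\Rea\big(\bar u\operatorname{div}(K\nabla u)\big)+\big((\tr Q)^2-\tr Q^2\big)|u|^2 .
\]
Since $\int|\Delta u|^2=\int|\nabla^2u|^2$, integration yields
\[
 \|H_\mu u\|^2=\int|S|^2+2\int\nabla\bar u\cdot K\nabla u+\int\big((\tr Q)^2-\tr Q^2\big)|u|^2 .
\]
The last two terms are non-negative.
\end{proof}

\subsection{Local exclusion}

We introduce the following functions on $\R^N$:
\[
 \ell_i=\max\Big\{1,\min_{j\ne i}|x_i-x_j|\Big\},\qquad X=\sum_i\ell_i^{-2},\qquad\theta=(1+X)^{1/2}.
\]
They have two elementary properties. First, \emph{an interval of length $1$ contains at most $\theta^2$ particles}, for if it contains more than one, each of them has $\ell_i=1$. Second, $|\nabla\theta|\le3$. Indeed, $\theta$ is the Euclidean norm of $(1,\ell_1^{-1},\dots,\ell_N^{-1})$, and in the sector $x_1<\dots<x_N$ a displacement $h$ changes $\ell_i^{-1}$ by at most $|h_{i-1}|+|h_i|+|h_{i+1}|$. We set
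\[
 \EE(u)=\int\theta^2\big(X|u|^2+|\nabla u|^2\big)\,dx .
\]
Particle $i$ has at most $4\theta^2$ others within distance $2$, and it has none unless $\ell_i\le2$. So \eqref{fubini} implies
\begin{equation}\label{ABE}
 \|A_u\|^2_{L^2(I_0)}+\|B_u\|^2_{L^2(I_0)}\le C\,\EE(u).
\end{equation}

\begin{lemma}\label{lm:hardy}
For $u\in H^1(\R^N)$ we have $\int X|u|^2\le Cq_\mu(u)$. For $u\in D(H_\mu)$,
\[
 \|\theta^2u\|^2+q_\mu(\theta u)+\EE(u)\le C\|u\|_\mu^2 .
\]
\end{lemma}

\begin{proof}
Fix $i$ and all coordinates except $t=x_i$, and write $\psi(t)$ for $u$. Let $Y$ be a maximal subset of $\{x_j:j\ne i\}$ with mutual distances at least $2$. Then $1+\operatorname{dist}(t,Y)\le4\ell_i$. For $y\in Y$, the interval $C_y$ of points closest to $y$ contains $(y-1,y+1)$. Hardy's inequality for $\psi-\psi(y)$ gives
\[
 \int_{C_y}\frac{|\psi(t)|^2}{(1+|t-y|)^2}\,dt\le8\int_{C_y}|\psi'|^2+4|\psi(y)|^2 .
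\]
For $|r|<1$ we have $|\psi(y)|^2\le2|\psi(y+r)|^2+2\int_{C_y}|\psi'|^2$. Averaging this with respect to $\mu$ on $(-1,1)$ and summing over $y$, we find
\[
 \int\ell_i^{-2}|\psi|^2dt\le C\int|\psi'|^2dt+C\sum_{j\ne i}\int|\psi(x_j+r)|^2\mu(dr).
\]
Integration over the other coordinates and summation over $i$ prove the first claim.

For $u\in D(H_\mu)$,
\[
 q_\mu(\theta u)=\Rea\langle\theta^2u,H_\mu u\rangle+\|u\nabla\theta\|^2\le\|\theta^2u\|\|H_\mu u\|+9\|u\|^2 .
\]
The first claim, applied to $\theta u$, gives $\|\theta^2u\|^2\le\|\theta^2u\|\|u\|+Cq_\mu(\theta u)$. These two inequalities bound $\|\theta^2u\|^2$ and $q_\mu(\theta u)$ by $C\|u\|_\mu^2$. Finally, $\|\theta\nabla u\|\le q_\mu(\theta u)^{1/2}+3\|u\|$.
\end{proof}

\noindent\emph{Remark.} Counting in unit intervals shows that the number of pairs within distance $2$ is at most $C(X+p)$, where $p$ is the number of pairs within distance $1$. By the lemma, $V=\one_{[-1,1]}-\kappa\one_{[-2,2]}$ is therefore stable for small $\kappa>0$. So there are stable potentials that change sign.

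\begin{proposition}\label{pr:short}
Let $u\in D(H_\mu)$ and $v\in D(H_\nu)$. Then $A_u+B_u\le C\|u\|_\mu$ almost everywhere on $I_0$, and
\[
 \Big|\int\chi_0F_{u,v}\,d(\mu-\nu)\Big|\le C\,\dd(\mu,\nu)\|u\|_\mu\|v\|_\nu .
\]
\end{proposition}

\begin{proof}
For smooth measures and $u\in C_0^\infty(\R^N)$ we have $n_0^\mu(u)\le C\|u\|_\mu$, by \eqref{ABE} and Lemmas~\ref{lm:second} and \ref{lm:hardy}. So the claims follow from Lemma~\ref{lm:local}, and they extend to the operator domains by density. In the general case take $\mu_n,\nu_n$ from Lemma~\ref{lm:smooth}. For large $n$ they have mass at least $m/2$ in $(-1,1)$. The vectors $u_n=(H_{\mu_n}+\ii)^{-1}(H_\mu+\ii)u$ converge to $u$ in $H^1$, and likewise $v_n\to v$. Hence $F_{u_n,v_n}\to F_{u,v}$ uniformly, while $A_{u_n}\to A_u$ and $B_{u_n}\to B_u$ in $L^2$. We may thus pass to the limit.
\end{proof}

\subsection{The tail of the potential}

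\begin{lemma}\label{lm:tail}
For non-negative $\sigma\in\MM$ and $u\in H^1(\R^N)$,
\[
 \int_{|r|\ge1}A_u^2\,d\sigma\le C\,\tau(\sigma)\,\EE(u),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ vanishes on $(-1,1)$ and that $u\in C_0^\infty(\R^N)$. We charge each pair to a member with the smaller value of $\ell$. Since $\sigma$ is even,
\[
 \int A_u^2\,d\sigma\le2\sum_i\int\sum_{j\ne i}\one(\ell_j\ge\ell_i)\,\sigma(x_i-x_j)\,|u|^2dx .
\]
Fix $i$ and all coordinates except $t=x_i$. Write $\psi(t)$, $\ell(t)$, $\theta(t)$ for $u$, $\ell_i$, $\theta$, and let $w(dt)$ be the measure given by the sum over $j$. The function $\ell$ is $1$-Lipschitz. The Sobolev inequality on an interval of length $\ell(t)/2$ therefore gives
\[
 |\psi(t)|^2\le C\int_{|s-t|\le\ell(t)/4}\big(\ell(s)^{-1}|\psi(s)|^2+\ell(s)|\psi'(s)|^2\big)ds .
\]
In this integral $t$ lies in $K_s=[s-\ell(s)/3,\,s+\ell(s)/3]$. By Fubini's theorem it suffices to show that
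\begin{equation}\label{wK}
 w(K_s)\le C\tau(\sigma)\,\theta(s)^2/\ell(s).
\end{equation}
Indeed, then $\int|\psi|^2dw\le C\tau(\sigma)\int\theta^2(\ell^{-2}|\psi|^2+|\psi'|^2)$, and the sum over $i$ produces $\EE(u)$.

If $\ell(s)\le2$, each point belongs to at most $2\theta(s)^2$ of the intervals $K_s-x_j$. Then $w(K_s)\le2\theta(s)^2\sigma(\R)$, and \eqref{wK} follows from $\sigma(\R)\le\tau(\sigma)$.

If $\ell(s)>2$, then $\ell(t)\ge\frac23\ell(s)>1$ on $K_s$. An index $j$ contributes to $w(K_s)$ only if $\ell_j\ge\ell(t)$ for some $t\in K_s$. The contributing points $x_j$ thus have mutual distances at least $\frac23\ell(s)=|K_s|$, so the intervals $K_s-x_j$ overlap at most in endpoints. These intervals lie in $\{|r|\ge\frac23\ell(s)\}$. Hence $w(K_s)\le3\tau(\sigma)/\ell(s)$.
\end{proof}

\begin{proposition}\label{pr:rep}
Let $\nu=\alpha\delta$ with $m\le\alpha\le M$. Then $D_\infty(\mu,\nu)\asymp\dd(\mu,\nu)+\min\{1,\tau(\mu)\}$.
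\end{proposition}

\begin{proof}
\emph{Upper bound.} Split $1=\chi_0+(1-\chi_0)$ in \eqref{DN}. Proposition~\ref{pr:short} bounds the first part. The second is at most $\int_{|r|\ge1}A_uA_v\,d\mu\le C\tau(\mu)\|u\|_\mu\|v\|_\nu$, by Lemmas~\ref{lm:tail} and \ref{lm:hardy}. In addition, $D_\infty\le2$.

\emph{Lower bound.} By Proposition~\ref{pr:lower} and Lemma~\ref{lm:smooth}, $D_\infty\ge c\,\dd(\mu,\nu)$. For $R\ge1$ let $t_R=R\,\mu([R,2R])$. A dyadic decomposition gives $\tau(\mu)\le4\sup_Rt_R$. So it remains to show that $D_N\ge c\min\{1,t_R\}$ for $N=\lceil R^2\rceil+1$.

Fix an even $\xi\in C_0^\infty((-\frac12,\frac12))$ with $\|\xi\|=1$ that is positive on $[-\frac13,\frac13]$. The function $\prod_{k=1}^NR^{-1/2}\xi(x_k/R-\frac32k)$ is supported in a cube $Z$ of side $R$ inside the sector $x_1<\dots<x_N$. Let $\psi$ be its normalized symmetrization and let $f=(-\Delta+1)\psi=(H_\nu+1)\psi$. Since $N\le3R^2$, we have $\|f\|\le C$. With $v=(H_\mu+1)^{-1}f$, the equation for $v$ and \eqref{changez} give
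\begin{equation}\label{gap}
 \|\psi-v\|_{H^1}^2+\frac12\int A_v^2\,d\mu=\langle f,\psi-v\rangle\le CD_N .
\end{equation}
For symmetric $\phi\in H^1(\R^N)$ define the non-negative quadratic form
\[
 p(\phi)=N!\sum_{k=1}^{N-1}\int_{[R,2R]}\mu(dr)\int_{Z\cap\{x_{k+1}=x_k+r\}}|\phi|^2 .
\]
By symmetry, $p(\phi)\le\frac12\int A_\phi^2\,d\mu$. On an interval of length $R$ one has $\sup|h|^2\le2R^{-1}\|h\|^2+R\|h'\|^2$. Applied in the variable $x_{k+1}$, this gives $p(\phi)\le6t_R\|\phi\|_{H^1}^2$. On the other hand,
\[
 p(\psi)=\frac{N-1}R\int_{[R,2R]}(\xi^2*\xi^2)\big(\tfrac rR-\tfrac32\big)\,\mu(dr)\ge c\,t_R .
\]
With \eqref{gap} we conclude that $c\,t_R\le2p(v)+2p(\psi-v)\le C(1+t_R)D_N$.
\end{proof}

\section{Stable potentials}\label{sec5}

We now allow $\mu\in\MM$ to change sign. Let $\|\mu\|\le M$ and $\nu=\alpha\delta$ with $\alpha>0$. Constants depend on $\alpha$ and $M$ only, and the results of Section~\ref{sec4} will be applied to $\nu$. We put
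\begin{equation}\label{eta}
 \eta=|\mu(\R)-\alpha|+\int\min\{1,|r|\}\,d|\mu|+\tau(|\mu|).
\end{equation}

\begin{proposition}\label{pr:stable}
If $H_{3\mu}\ge0$ for all $N$, then $D_\infty(\mu,\nu)\le C\eta$.
\end{proposition}

\begin{proof}
Since $D_\infty\le2$, we may assume that $\eta>0$ is small. Let $b=q_\mu-q_\nu$. For $F=F_{\psi,\phi}$,
\[
 2b(\psi,\phi)=\int_{|r|<1}\big(F(r)-F(0)\big)d\mu+\big(\mu((-1,1))-\alpha\big)F(0)+\int_{|r|\ge1}F\,d\mu .
\]
Hence, by Lemma~\ref{lm:tail},
\begin{equation}\label{b}
 |b(\psi,\phi)|\le\int_{|r|<1}|F(r)-F(0)|\,d|\mu|+\eta A_\psi(0)A_\phi(0)+C\eta\,\EE(\psi)^{1/2}\EE(\phi)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1. Dilute states.} Given $\Lambda\ge1$, call $\phi\in H^1$ \emph{dilute} if it vanishes where $X>\Lambda$. For such $\phi$, Lemma~\ref{lm:hardy} gives $\EE(\phi)\le C\Lambda q_\nu(\phi)$. With \eqref{basic} and \eqref{ABE} we obtain, for $|r|\le1$,
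\begin{equation}\label{dilute}
 A_\phi(0)\le Cq_\nu(\phi)^{1/2},\qquad|A_\phi(r)-A_\phi(0)|\le C(\Lambda|r|)^{1/2}q_\nu(\phi)^{1/2}.
\end{equation}
Since $\int_{|r|<1}|r|^{1/2}d|\mu|\le(M\eta)^{1/2}$, it follows from \eqref{b} that $|b(\phi)|\le C((\Lambda\eta)^{1/2}+\Lambda\eta)q_\nu(\phi)$. We fix $\Lambda=c_0/\eta$, with $c_0$ so small that $|b(\phi)|\le\frac16q_\nu(\phi)$. Then, for every particle number,
\begin{equation}\label{compare}
 q_\mu(\phi)\ge\tfrac56q_\nu(\phi),\qquad q_{3\mu}(\phi)\ge\tfrac12q_\nu(\phi)\ge c\int X|\phi|^2\qquad(\phi\text{ dilute}).
\end{equation}
We may assume that $\Lambda\ge144$. Fix a smooth function $\beta$ with values in $[0,\pi/2]$, equal to $0$ on $[0,\frac14]$ and to $\pi/2$ on $[\frac12,\infty)$. Let $\zeta=\cos\beta(X/\Lambda)$ and $\tilde\zeta=\sin\beta(X/\Lambda)$. As $|\nabla X|\le6\theta$,
\begin{equation}\label{IMS}
 |\nabla\zeta|^2+|\nabla\tilde\zeta|^2\le\frac C\Lambda\,\one\big(\tfrac\Lambda4\le X\le\tfrac\Lambda2\big).
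\end{equation}

\medskip\noindent\emph{Step 2. For all $\phi\in H^1(\R^N)$,}
\begin{equation}\label{trunc}
 \|\phi\|_{H^1}^2+\int\min\{X,\Lambda\}|\phi|^2\le C\big(q_\mu(\phi)+\|\phi\|^2\big).
\end{equation}
The gradient term is controlled by $q_\mu(\phi)=\frac23\|\nabla\phi\|^2+\frac13q_{3\mu}(\phi)$. For $J\subset\{1,\dots,N\}$, let $q^J$ and $X_J$ be the form $q_{3\mu}$ and the function $X$ of the particles in $J$ alone, with $X_J=0$ if $|J|\le1$. We localize $q^J$ by the IMS formula with the cutoffs $\zeta,\tilde\zeta$ built from $X_J$. Using \eqref{compare} for the first piece and $q^J\ge0$ for the second, we find
\begin{equation}\label{qJ}
 q^J(\phi)\ge\int\Big(cX_J\one\big(X_J\le\tfrac\Lambda4\big)-\frac C\Lambda\one\big(\tfrac\Lambda4\le X_J\le\tfrac\Lambda2\big)\Big)|\phi|^2 .
\end{equation}
Now give each particle, independently, the colour $k\ge1$ with probability $2^{-k}$, and let $J_k$ be the set of particles of colour $k$. Two particles have the same colour with probability $\frac13$. Therefore
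\begin{equation}\label{colour}
 q_\mu(\phi)=\E\sum_{k\ge1}q^{J_k}(\phi).
\end{equation}

Fix a configuration with distinct coordinates. Let $X_k=X_{J_k}$, $a_k=\E X_k$ and $a_0=X$. We claim that
\begin{equation}\label{moments}
 \tfrac14a_k\le a_{k+1}\le\tfrac12a_k,\qquad\operatorname{Var}X_k\le9a_k .
\end{equation}
The set $J_{k+1}$ has the law of the set obtained from $J_k$ (from $\{1,\dots,N\}$ if $k=0$) by keeping each particle with probability $\frac12$. Deleting particles does not increase the remaining terms $\ell_i^{-2}$, and a term is unchanged if $i$ and its nearest neighbour are both kept. This proves the first part. For the second we use the Efron--Stein inequality \cite[Theorem~3.1]{BLM}: if $T$ is a function of independent random variables and $T_i$ does not depend on the $i$th of them, then $\operatorname{Var}T\le\sum_i\E(T-T_i)^2$. Deleting $i$ from $J$ removes the term $\ell_i^{-2}$ of $X_J$. It also lowers at most two further terms, those of particles whose nearest neighbour is $i$, and each of these is at most $\ell_i^{-2}$. Hence $\sum_{i\in J}(X_J-X_{J\setminus\{i\}})^2\le9X_J$, and \eqref{moments} follows.

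Let $k\ge1$ be the first index with $a_k\le\Lambda/16$. Then $a_k\ge\min\{X,\Lambda\}/64$ and
\[
 \E\big[X_k\one(X_k\le\tfrac\Lambda4)\big]\ge a_k-\frac4\Lambda(a_k^2+9a_k)\ge\frac{a_k}2 .
\]
For arbitrary $k$, the probability that $\Lambda/4\le X_k\le\Lambda/2$ is at most $36/a_k$ if $a_k\ge\Lambda$, by Chebyshev's inequality, and at most $4a_k/\Lambda$ otherwise, by Markov's inequality. By \eqref{moments} the sum of these probabilities over $k$ is bounded by an absolute constant. So \eqref{qJ} and \eqref{colour} give $q_\mu(\phi)\ge\int(c\min\{X,\Lambda\}-C/\Lambda)|\phi|^2$, which proves \eqref{trunc}. By Lemma~\ref{lm:hardy}, \eqref{trunc} also holds with $q_\nu$ in place of $q_\mu$.

\medskip\noindent\emph{Step 3. A trial function.} Let $\|f\|=1$, $u=(H_\nu+1)^{-1}f$, $\zeta_0=\cos\beta(2X/\Lambda)$ and $w=\zeta_0u$. Then $w$ and $\theta w$ are dilute, and $\zeta w=w$. Since $\nabla\zeta_0$ is bounded, Lemma~\ref{lm:hardy} and Proposition~\ref{pr:short} imply that $\EE(w)+q_\nu(\theta w)\le C$ and that $A_w+B_w\le C$ on $[-1,1]$. We claim that
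\begin{equation}\label{bw}
 |b(w)|\le C\eta,\qquad|b(w,\phi)|^2\le C\eta\big(q_\mu(\phi)+\|\phi\|^2\big)\quad\text{for all }\phi\in H^1 .
\end{equation}
The first bound follows from \eqref{b}, because $|F_{w,w}'|\le C$ on $[-1,1]$.

For the second, let $\phi$ first be dilute. Differentiating $F=F_{w,\phi}$ and moving a factor $\theta$ onto $w$ in one term, we obtain
\[
 |F'|\le B_wA_\phi+A_{\theta w}\tilde B,\qquad\tilde B(r)^2=\sum_{i\ne j}\|\gamma_{ij}(r)(\theta^{-1}\partial_j\phi)\|^2 .
\]
Each particle has at most $2\theta^2$ others within distance $1$, so $\int_{-1}^1\tilde B^2\le2\|\nabla\phi\|^2$. Applying \eqref{dilute} to $\phi$ and to $\theta w$, we find
\[
 |F(r)-F(0)|\le C\big(|r|^{1/2}+\Lambda^{1/2}|r|\big)q_\nu(\phi)^{1/2},\qquad|r|\le1 .
\]
Now \eqref{b} and $\Lambda\eta=c_0$ give $|b(w,\phi)|^2\le C\eta\,q_\nu(\phi)$. For general $\phi$ we have $b(w,\phi)=b(w,\zeta\phi)$, and $\zeta\phi$ is dilute. By \eqref{compare}, the IMS formula and $q_\mu\ge0$, we have $q_\nu(\zeta\phi)\le C(q_\mu(\phi)+\|\phi\|^2)$. This proves \eqref{bw}.

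\medskip\noindent\emph{Step 4. Conclusion.} Let $t_\mu=q_\mu+\langle\cdot,\cdot\rangle$, let $\|\cdot\|_{\mu,*}$ be the norm on linear functionals dual to $t_\mu^{1/2}$, and use the same notation for $\nu$. The functional $\rho(\phi)=\langle f,\phi\rangle-t_\nu(w,\phi)=t_\nu((1-\zeta_0)u,\phi)$ equals
\[
 \rho(\phi)=\langle f,(1-\zeta_0)\phi\rangle-\langle u\nabla\zeta_0,\nabla\phi\rangle+\langle\nabla u,\phi\nabla\zeta_0\rangle .
\]
Here $(1-\zeta_0)^2\le8\min\{X,\Lambda\}/\Lambda$, $|\nabla\zeta_0|^2\le C/\Lambda$ and $\|u\|_{H^1}\le1$. By Step 2, $\|\rho\|_{\mu,*}^2+\|\rho\|_{\nu,*}^2\le C/\Lambda\le C\eta$. Completing the square gives
\[
 \langle f,(H_\mu+1)^{-1}f\rangle=2\Rea\langle f,w\rangle-t_\mu(w)+\|\langle f,\cdot\rangle-t_\mu(w,\cdot)\|_{\mu,*}^2,
\]
and similarly for $\nu$. Subtracting, we arrive at
\[
 \big\langle f,\big((H_\nu+1)^{-1}-(H_\mu+1)^{-1}\big)f\big\rangle=b(w)+\|\rho\|_{\nu,*}^2-\|\rho-b(w,\cdot)\|_{\mu,*}^2 .
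\]
By \eqref{bw}, the right side is at most $C\eta$ in absolute value. The difference of the resolvents is self-adjoint, so \eqref{changez} completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For smooth measures this is the content of Propositions~\ref{pr:upper} and \ref{pr:lower}. The general case follows from Lemma~\ref{lm:smooth}.
\end{proof}

From now on $\mu(dr)=g_\eps V_\eps(r)\,dr$ and $\nu=\alpha\delta$. These measures are bounded uniformly for small $\eps$.

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm1} it suffices to estimate $\dd=\dd(\mu,\nu)$. Let $\omega=\omega_\mu+\omega_\nu$. For an admissible $\ph$ let $\Theta$ be the even part of $e^\omega\ph$. It is bounded and Lipschitz continuous, uniformly in $\ph$ and $\eps$. Hence
\[
 \dd\le C|g_\eps-g|+C\int\min\{1,\eps|r|\}|V(r)|\,dr .
\]
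This proves (b) and, by dominated convergence, that $\dd\to0$.

For (a), choose $\xi\in C_0^\infty(\R\setminus\{0\})$ with $\int\xi V\ne0$. The functions $\eps^{3/2}\xi(\cdot/\eps)$ are bounded in $H^2$, and
\[
 \int\eps^{3/2}\xi(r/\eps)\,e^{\omega(r)}d(\mu-\nu)=\eps^{3/2}g_\eps e^{\omega(0)}\Big(\int\xi V+O(\eps)\Big).
\]

Now let $\int|r||V|<\infty$. By \eqref{omega}, $\Theta''=\frac12\Theta(\mu+\nu)+h$ with $h$ even and $\|h\|\le C$. An even function satisfies $\Theta(r)=\Theta(0)+\frac12\int(|r|-|t|)_+\Theta''(dt)$. For $|r|\le1$ the term $h$ contributes $O(|r|^{3/2})$, and replacing $\Theta(t)$ by $\Theta(0)$ costs $O(r^2)$. Thus
\[
 \Theta(r)=\Theta(0)\Big(1+\frac14\int(|r|-|t|)_+\mu(dt)+\frac\alpha4|r|\Big)+O\big(\min\{|r|,|r|^{3/2}\}\big).
\]
This also holds for $|r|\ge1$, where all terms are $O(|r|)$. Since $\mu$ is even and $\frac12(|r-t|+|r+t|)=(|r|-|t|)_++|t|$,
\[
 \iint|r-t|\,\mu(dr)\mu(dt)=\iint(|r|-|t|)_+\mu(dr)\mu(dt)+\mu(\R)\int|r|\,d\mu .
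\]
It follows that
\[
 \int\Theta\,d(\mu-\nu)=\Theta(0)\Big(\alpha_\eps-\alpha+\frac{\alpha-\mu(\R)}4\int|r|\,d\mu\Big)+O(\varrho_\eps),
\]
where $\varrho_\eps=\int\min\{|\eps r|,|\eps r|^{3/2}\}|V(r)|\,dr$. The bracket equals $(\alpha_\eps-\alpha)(1+O(\eps))+O(\eps^2)$, and $\eps^2=O(\varrho_\eps)$. As $\ph$ can be chosen with $\Theta(0)\ge c$,
\[
 c|\alpha_\eps-\alpha|-C\varrho_\eps\le\dd\le C\big(|\alpha_\eps-\alpha|+\varrho_\eps\big).
\]
Under the assumption of (c) we have $\varrho_\eps=O(\eps^s)$. Together with (a) this proves (c). Part (d) follows because $\varrho_\eps=o(\eps)$ by dominated convergence, while $\alpha_\eps-\alpha=\eps g^2I_V/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here $\alpha>0$, and $\mu((-1,1))\ge\alpha/2$ for small $\eps$. The formula follows from Proposition~\ref{pr:rep}, Theorem~\ref{thm1} with $N=2$, and
\begin{equation}\label{taueps}
 \tau(|\mu|)=g_\eps\,\eps\sup_{R\ge1/\eps}R\int_{|r|\ge R}|V(r)|\,dr .
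\end{equation}
This quantity is infinite for every $\eps$ if \eqref{tail} fails. It is $O(\eps)$ if \eqref{tail} holds, and $O(\eps^s)$ if $\int|r|^s|V|<\infty$ with $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By scaling, $\eps^2H_{\kappa\mu}$ is unitarily equivalent to $-\Delta+\kappa\eps g_\eps\sum_{i<j}V(x_j-x_i)$. If $V$ is not stable, then $H_\mu$ has negative spectrum for some $N$, and Lemma~\ref{lm:energy} gives $D_\infty(\eps)\ge1$.

Let $V$ be stable. The case $N=2$ gives $2\int|\psi'|^2+\lambda\int V|\psi|^2\ge0$ on $H^1(\R)$. By a cutoff argument this extends to $\psi=1+t\xi$ with $t\in\R$ and real $\xi\in C_0^\infty(\R)$. Hence $\int V\ge0$, and equality would force $\int V\xi=0$ for all $\xi$. So $\alpha>0$. Moreover $H_{3\mu}\ge0$ for all $N$ as soon as $3\eps g_\eps\le\lambda$, so Proposition~\ref{pr:stable} applies. It remains to estimate \eqref{eta}. For this we use \eqref{taueps} and
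\[
 \int\min\{1,\eps|r|\}|V(r)|\,dr=\eps\int_0^{1/\eps}dR\int_{|r|\ge R}|V(r)|\,dr .
\]
The right side is $O(\eps|\log\eps|)$ under \eqref{tail}, and $O(\eps)$ if $\int|r||V|<\infty$.
\end{proof}

\appendix

\section{Quadratic forms}\label{appA}

The one-dimensional Sobolev inequality gives $\|\gamma_{ij}(r)u\|^2\le\|u\|\|\partial_ju\|$. Hence
\begin{equation}\label{trace}
 \sup_rA_u(r)^2\le N^{3/2}\|u\|\|\nabla u\| .
\end{equation}
So the interaction is an infinitesimal form perturbation of $-\Delta$, uniformly for $\|\mu\|\le M$. In particular, $q_\mu$ is closed and semibounded on $H^1(\R^N)$, and $(H_\mu\pm\ii)^{-1}$ maps $H^{-1}$ to $H^1$ with norm at most $C_{N,M}$.

\begin{lemma}\label{lm:smooth}
For $\mu\in\MM$ let $\mu_n$ be the convolution of $\one_{[-n,n]}\mu$ with an even, non-negative mollifier supported in $[-1/n,1/n]$, and define $\nu_n$ likewise. Then $\mu_n\in\MM$ is smooth, $\|\mu_n\|\le\|\mu\|$, and $\dd(\mu_n,\nu_n)\to\dd(\mu,\nu)$. For fixed $N$, $(H_{\mu_n}+\ii)^{-1}\to(H_\mu+\ii)^{-1}$ in norm as operators from $L^2$ to $H^1$.
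\end{lemma}

\begin{proof}
We have $\int h\,d\mu_n\to\int h\,d\mu$ uniformly on every bounded, uniformly equicontinuous family of functions $h$. Applied to $e^{-|r-\cdot|}$, this shows that $\omega_{\mu_n}\to\omega_\mu$ uniformly. Applied to $\ph\,e^{\omega_\mu+\omega_\nu}$, it then gives the convergence of $\dd$. By \eqref{basic} and \eqref{trace}, the functions $F_{u,v}$ with $\|u\|_{H^1},\|v\|_{H^1}\le1$ are bounded in $H^1(\R)$, so they form such a family. Hence $q_{\mu_n}\to q_\mu$ in the norm of bounded forms on $H^1$, and the second resolvent identity gives the last claim.
\end{proof}

\section{Ground state energies}\label{appB}

Let $E_N(\mu)=\inf\sigma(H_\mu)$. It is the same in $\HH_N$ as in $L^2(\R^N)$, since replacing $u$ by the root mean square of its permutations does not increase $q_\mu$. Dilating a trial state shows that $E_N(\mu)\le0$, and placing copies of a trial state far apart shows that $E_{kN}(\mu)\le kE_N(\mu)$.

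\begin{lemma}\label{lm:energy}
Let $\mu\in\MM$ have an integrable density, and suppose that $E_n(\mu)<0$ for some $n$. Then $D_\infty(\mu,\alpha\delta)\ge1$ for every $\alpha\in\R$.
\end{lemma}

\begin{proof}
Let $\nu=\alpha\delta$ and $\Gamma_N=|E_N(\mu)-E_N(\nu)|$. Separating the center of mass, we write $H_\mu=P^2/N+h_\mu$, where $P$ is the total momentum. Then
\[
 D_N(\mu,\nu)=\sup_{t\ge0}\|(h_\mu+t+\ii)^{-1}-(h_\nu+t+\ii)^{-1}\| .
\]
For $t=-\min\{E_N(\mu),E_N(\nu)\}$ these resolvents have the norms $1$ and $(1+\Gamma_N^2)^{-1/2}$, in some order. So it suffices to show that $\Gamma_N$ is unbounded.

If $\alpha\ge0$, then $E_N(\nu)=0$ while $E_{kn}(\mu)\to-\infty$. If $\alpha<0$, a product state of width a large multiple of $1/N$ gives $E_N(\nu)\le-cN^3$. For any $\kappa>0$, the density of $\mu$ is the sum of a function bounded by some $K$ and a function of $L^1$-norm at most $\kappa$. So \eqref{trace} gives $E_N(\mu)\ge-KN^2-\kappa^2N^3$, and therefore $E_N(\mu)=o(N^3)$.
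\end{proof}

\end{document}
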